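\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{A first moment approach to the approximation\\ of convex bodies by Poisson hyperplane cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\I}{{\bf 1}}
\newcommand{\rP}{{\rm P}}
\newcommand{\rE}{{\rm E}}
\newcommand{\D}{{\rm d}}
\newcommand{\cA}{{\mathcal A}}

\begin{document}
\maketitle

\begin{quote}
{\small
\begin{center}
{\bf Abstract}
\end{center}

The hyperplanes of a stationary Poisson hyperplane process that miss a convex body $K$ enclose it in a random polytope. Hug and Schneider proved an exponential tail bound and almost sure rates for the Hausdorff distance between this polytope and $K$, as the intensity grows. We give short, self-contained proofs of their three theorems. The upper bounds come from one application of Markov's inequality to a volume, and the lower bound from a packing of spherical caps. The lower bound turns out to hold for every directional distribution.
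}
\end{quote}

\section{Introduction}

For the convex hull of $n$ independent uniform random points in a convex body $K\subset\R^d$, the Hausdorff distance from $K$ is well understood. B\'ar\'any \cite{Bar89} showed that its expectation has order $((\log n)/n)^{2/(d+1)}$ if $K$ is smooth and positively curved. D\"umbgen and Walther \cite{DW96} obtained the almost sure bound ${\rm O}(((\log n)/n)^{1/d})$ for all $K$, and Brunel \cite{Bru19} proved uniform deviation inequalities by means of nets on the sphere. Counterparts for intersections of random halfspaces are due to Hug and Schneider \cite{HS14}. The purpose of this note is to prove their theorems in a simpler way.

We work in $\R^d$, $d\ge2$, with scalar product $\langle\cdot,\cdot\rangle$, norm $\|\cdot\|$, unit sphere $\Sd$ and spherical Lebesgue measure $\sigma$. The closed ball with centre $z$ and radius $r$ is $B(z,r)$. Throughout, $K$ is a convex body (compact, convex, with interior points). It has support function $h(K,\cdot)$, surface area measure $S_{d-1}(K,\cdot)$, volume $V_d(K)$ and parallel bodies $K(\varepsilon):=K+B(o,\varepsilon)$. We put $K^y:={\rm conv}(K\cup\{y\})$ and write $\delta$ for the Hausdorff metric.

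Let $X$ be a Poisson process of hyperplanes $H(u,t):=\{x:\langle x,u\rangle=t\}$, $u\in\Sd$, $t>0$, with intensity measure
\begin{equation}\label{theta}
\Theta=2\gamma\int_{\Sd}\int_0^\infty\I\{H(u,t)\in\cdot\}\,\D t\,\varphi(\D u).
\end{equation}
Here $\gamma>0$ is the intensity, and the directional distribution $\varphi$ is an even probability measure on $\Sd$ that is not concentrated on a great subsphere. Such a process is stationary (see \cite[Section 4.4]{SW08}). Each hyperplane of $X$ that misses $K$ bounds a closed halfspace containing $K$. The intersection of these halfspaces is the {\em $K$-cell} $Z_K$.

The results involve the quantity
$$ \mu(\varepsilon)=\mu(K,\varphi,\varepsilon):=\min_{y\in{\rm bd}\,K(\varepsilon)}\int_{\Sd}[h(K^y,u)-h(K,u)]\,\varphi(\D u) $$
and the following three conditions, in which $b$ is some positive constant:
\begin{gather}
{\rm supp}\,S_{d-1}(K,\cdot)\subset{\rm supp}\,\varphi,\label{A}\\
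\varphi\ge b\,\sigma,\label{B}\\
\varphi\ge b\,S_{d-1}(K,\cdot).\label{C}
\end{gather}

\vspace{1mm}

\noindent{\bf Theorem 1.} {\em There is a constant $C_0$, depending only on $K$, such that
\begin{equation}\label{tail}
\rP\{\delta(K,Z_K)>\varepsilon\}\le C_0\,\gamma^d\,{\rm e}^{-2\gamma\mu(\varepsilon)}\qquad\mbox{for }0<\varepsilon\le1,\ \gamma\ge1.
\end{equation}
If $(\ref{A})$ holds and $0<\varepsilon\le 1$, then $\mu(\varepsilon)>0$ and, for all $\gamma>0$,}
\begin{equation}\label{tail2}
\rP\{\delta(K,Z_K)>\varepsilon\}\le C_1(\varepsilon)\,{\rm e}^{-\gamma\mu(\varepsilon)},\qquad C_1(\varepsilon):=d!\,C_0\,\mu(\varepsilon)^{-d}.
\end{equation}

\vspace{2mm}

For the rates of convergence, fix $\varphi$ and let $Z_K^{(n)}$ be the $K$-cell of a process with intensity $n\in{\mathbb N}$. These processes are defined on a common probability space, and their joint distribution is arbitrary. A convex body $M$ {\em slides freely} inside a convex body $L$ if every point of $L$ belongs to a translate of $M$ contained in $L$. The constants $c,C>0$ in the next two theorems depend only on $K$ and $\varphi$.

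\vspace{3mm}

\noindent{\bf Theorem 2.} {\em If $(\ref{B})$ or $(\ref{C})$ holds, then, almost surely,
$$ \delta(K,Z_K^{(n)})\le C\left(\frac{\log n}{n}\right)^{1/\alpha}\quad\mbox{for all sufficiently large }n, $$
with $\alpha=d$. Under $(\ref{C})$, one can take $\alpha=(d+1)/2$ if a ball slides freely inside $K$, and $\alpha=1$ if $K$ is a polytope.}

\vspace{3mm}

\noindent{\bf Theorem 3.} {\em Suppose that a ball slides freely inside $K$, and that either $(\ref{C})$ holds, or $(\ref{B})$ holds and $K$ slides freely inside a ball. Then, almost surely,
$$ c\left(\frac{\log n}{n}\right)^{2/(d+1)}\le\delta(K,Z_K^{(n)})\le C\left(\frac{\log n}{n}\right)^{2/(d+1)}\quad\mbox{for all sufficiently large }n. $$
The lower bound holds for every $\varphi$, provided only that a ball slides freely inside $K$.}

\vspace{3mm}

These statements contain Theorems 1, 2 and 3 of \cite{HS14}. The third theorem is proved there under the second alternative, with the additional assumption that $\varphi\le a\sigma$ for some constant $a$.

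In \cite{HS14}, the tail bound is obtained by passing to a conditioned zero cell, splitting according to its size, conditioning on the number of hyperplanes, and integrating over the $d$-tuples of hyperplanes that can form a vertex. We replace all these steps by one observation. If $Z_K$ contains a point $y$, then it contains a small homothetic copy of $K$ close to $y$. Hence the presence of a distant point can be detected by a volume, and the expectation of that volume is known explicitly. On the geometric side, an elementary volume formula makes it unnecessary to use Minkowski's inequality or Werner's estimate \cite{Wer94} for illumination bodies. For the lower bound we separate normal directions instead of boundary points, which removes the need for the construction in \cite[Lemma 3]{HS14}.

Several ingredients are taken from earlier work. The estimates of Lemma 2 below are essentially those of \cite[Lemma 1]{HS14}. The use of spherical caps to estimate $\mu$ and to locate separating hyperplanes, the use of independent separation events, and the Borel--Cantelli arguments also follow \cite{HS14}. Writing the expected volume of a random set as an integral of coverage probabilities goes back to Robbins \cite{Rob44}. A comparison of Hausdorff distance and missed volume appears, for spherical convex hulls, in \cite[Section 8]{BHRS17}. The later papers \cite{Sch19,HS20} use the probability that $Z_K$ contains a given point to bound the expected mean width from below. In \cite{HS20}, shrunken members of a net of convex bodies yield a deviation inequality for the hitting functional. We have not been able to compare our argument with the monograph \cite{HS24}.

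Section 2 contains the geometric estimates. The tail bound is proved in Section 3, and the rates are derived in Section 4.

\section{Auxiliary results}

By stationarity, we may assume that $o\in{\rm int}\,K$. Positive constants depending only on $K$ and $\varphi$ are denoted by $c_1,c_2,\dots$. For $y\in\R^d$ and $u\in\Sd$, let
$$ f_y(u):=\langle y,u\rangle-h(K,u),\qquad g(y):=\int_{\Sd}f_y^+\,\D\varphi, $$
where $f^+:=\max\{f,0\}$. Since $h(K^y,\cdot)-h(K,\cdot)=f_y^+$, the number $\mu(\varepsilon)$ is the minimum of $g$ on ${\rm bd}\,K(\varepsilon)$. The function $g$ vanishes on $K$ and is $1$-Lipschitz.

Put $\rho:=1+{\rm diam}\,K$, so that $\|y-z\|\le\rho$ for $y\in K(1)$ and $z\in K$. For $y\in K(1)$ and $0<t\le1$, the homothetic copy $K_{y,t}:=(1-t)y+tK$ satisfies
\begin{equation}\label{copy}
K_{y,t}\subset K^y\cap B(y,t\rho),\qquad V_d(K_{y,t})=t^d\,V_d(K).
\end{equation}

The following formula is known from the theory of illumination bodies. We include the proof.

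\vspace{3mm}

\noindent{\bf Lemma 1.} {\em For $y\in\R^d\setminus K$,}
$$ \int_{\Sd}f_y(u)^+\,S_{d-1}(K,\D u)=d\,V_d(K^y\setminus K). $$

\noindent{\em Proof.} Let $K$ be a polytope with facets $F_i$ and outer unit normals $u_i$. Then $S_{d-1}(K,\cdot)$ is the discrete measure with mass $V_{d-1}(F_i)$ at $u_i$. Up to a null set, $K^y\setminus K$ is the union of the non-overlapping pyramids with apex $y$ over the facets visible from $y$, that is, those with $f_y(u_i)>0$. Such a pyramid has volume $f_y(u_i)V_{d-1}(F_i)/d$, and the formula follows. For general $K$, approximate by polytopes in the Hausdorff metric. The support functions converge uniformly, the surface area measures converge weakly, and the volumes converge (\cite[Sections 1.8 and 4.2]{Sch14}). \qed

\vspace{3mm}

For $v\in\Sd$ and $s>0$, let ${\rm Cap}(v,s):=\{u\in\Sd:\|u-v\|<s\}$. Its $\sigma$-measure is at most a constant times $s^{d-1}$, and for $s\le1$ it is at least a positive constant times $s^{d-1}$.

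The points of ${\rm bd}\,K(\varepsilon)$ are precisely those of the form
\begin{equation}\label{rep}
y=x+\varepsilon v\qquad\mbox{with }x\in K,\ v\in\Sd,\ \langle x,v\rangle=h(K,v).
\end{equation}
For such $y$, and for $s>0$ and $u\in\Sd$, we have
$$ \langle y,u\rangle-h(B(x-sv,s),u)=(s+\varepsilon)\langle u,v\rangle-s=\varepsilon-\tfrac12(s+\varepsilon)\|u-v\|^2. $$
If a ball of radius $r$ slides freely inside $K$, then some ball of radius $r$ in $K$ contains $x$. It has outer normal $v$ at $x$, so it is $B(x-rv,r)$. Hence
\begin{equation}\label{inner}
f_y(u)\le\varepsilon-\tfrac12 r\|u-v\|^2.
\end{equation}
If $K$ slides freely inside $B(o,R)$, then $Rv\in K+w\subset B(o,R)$ for some $w$. The point $x+w$ maximizes $\langle\cdot,v\rangle$ on $K+w$, so it equals $Rv$. Thus $K\subset B(x-Rv,R)$, and
\begin{equation}\label{outer}
f_y(u)\ge\varepsilon-\tfrac12(R+\varepsilon)\|u-v\|^2.
\end{equation}

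\vspace{2mm}

\noindent{\bf Lemma 2.} {\em Let $0<\varepsilon\le1$. If $(\ref{A})$ holds, then $\mu(\varepsilon)>0$. Moreover, $\mu(\varepsilon)\ge c_1\varepsilon^\alpha$ in each of the following cases:

\vspace{1mm}
\noindent{\rm (a)} $(\ref{C})$ holds, and $\alpha=d$;

\noindent{\rm (b)} $(\ref{C})$ holds, a ball slides freely inside $K$, and $\alpha=(d+1)/2$;

\noindent{\rm (c)} $(\ref{C})$ holds, $K$ is a polytope, and $\alpha=1$;

\noindent{\rm (d)} $(\ref{B})$ holds, and $\alpha=d$;

\noindent{\rm (e)} $(\ref{B})$ holds, $K$ slides freely inside a ball, and $\alpha=(d+1)/2$.}

\vspace{3mm}

\noindent{\em Proof.} Let $y=x+\varepsilon v$ be as in (\ref{rep}). For $t=\varepsilon/(2\rho)$, the set $K_{y,t}$ lies in $K^y\setminus K$, by (\ref{copy}). Lemma 1 therefore gives
\begin{equation}\label{pos}
\int_{\Sd}f_y(u)^+\,S_{d-1}(K,\D u)\ge d\left(\frac{\varepsilon}{2\rho}\right)^dV_d(K).
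\end{equation}
In particular, the continuous function $f_y$ is positive at some point of ${\rm supp}\,S_{d-1}(K,\cdot)$. Under (\ref{A}) this implies $g(y)>0$, and so $\mu(\varepsilon)>0$ by compactness.

(a) This follows from (\ref{C}) and (\ref{pos}).

(b) The cone with apex $y$ spanned by the ball $B(x-rv,r)\subset K$ has half-angle $\arcsin(r/(r+\varepsilon))$. The supporting hyperplane of $K$ at $x$ cuts off from it a cone of height $\varepsilon$ and base radius $r\sqrt{\varepsilon/(2r+\varepsilon)}$, whose interior lies in $K^y\setminus K$. Thus $V_d(K^y\setminus K)\ge c_2\varepsilon^{(d+1)/2}$. Now apply (\ref{C}) and Lemma 1.

(c) Let $u_i$ be the facet normals, and choose $j$ so that $s:=f_y(u_j)/h(K,u_j)$ is maximal. Then $s>0$ and $y\in(1+s)K$, hence $\varepsilon\le s\rho$. It follows that
$$ g(y)\ge\varphi(\{u_j\})\,h(K,u_j)\,s\ge\frac{\varepsilon}{\rho}\,\min_i\varphi(\{u_i\})\,h(K,u_i), $$
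and the minimum is positive by (\ref{C}).

(d) The function $f_y=\min_{z\in K}\langle y-z,\cdot\rangle$ is $\rho$-Lipschitz, and $f_y(v)=\varepsilon$. So $f_y\ge\varepsilon/2$ on ${\rm Cap}(v,\varepsilon/(2\rho))$, and (\ref{B}) gives $g(y)\ge c_3\,\varepsilon\cdot\varepsilon^{d-1}$.

(e) By (\ref{outer}), we have $f_y\ge\varepsilon/2$ on ${\rm Cap}(v,\sqrt{\varepsilon/(R+1)})$, and (\ref{B}) gives $g(y)\ge c_4\,\varepsilon\cdot\varepsilon^{(d-1)/2}$. \qed

\section{Proof of Theorem 1}

A point $y$ belongs to $Z_K$ if and only if $X$ has no hyperplane in the set
$$ \cA_y:=\{H(u,t):h(K,u)<t<\langle y,u\rangle\}. $$
By (\ref{theta}), we have $\Theta(\cA_y)=2\gamma g(y)$, and hence
\begin{equation}\label{void}
\rP\{y\in Z_K\}={\rm e}^{-2\gamma g(y)}.
\end{equation}

Let $0<\varepsilon\le1$ and $\gamma\ge1$, write $\mu=\mu(\varepsilon)$, and consider the deterministic set
$$ A:=\{w\in K(1):g(w)\ge\mu-\rho/\gamma\}. $$
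Suppose that $\delta(K,Z_K)>\varepsilon$. Since $Z_K$ is convex and contains $K$, it contains a point $y\in{\rm bd}\,K(\varepsilon)$. By (\ref{copy}), the set $K_{y,1/\gamma}$ lies in $K^y\subset Z_K\cap K(1)$ and within distance $\rho/\gamma$ of $y$. As $g(y)\ge\mu$ and $g$ is $1$-Lipschitz, it lies in $A$. Thus
$$ \delta(K,Z_K)>\varepsilon\quad\Longrightarrow\quad V_d(Z_K\cap A)\ge\gamma^{-d}\,V_d(K). $$
Markov's inequality, Fubini's theorem and (\ref{void}) now give
$$ \gamma^{-d}\,V_d(K)\,\rP\{\delta(K,Z_K)>\varepsilon\}\le\rE\,V_d(Z_K\cap A)=\int_A{\rm e}^{-2\gamma g(w)}\,\D w\le V_d(K(1))\,{\rm e}^{2\rho-2\gamma\mu}. $$
This is (\ref{tail}), with $C_0:={\rm e}^{2\rho}\,V_d(K(1))/V_d(K)$.

If (\ref{A}) holds, then $\mu>0$ by Lemma 2, and (\ref{tail2}) follows from $(\gamma\mu)^d\le d!\,{\rm e}^{\gamma\mu}$. For $\gamma<1$, the right side of (\ref{tail2}) exceeds $1$, because $\mu\le\varepsilon\le1$ and $C_0\ge{\rm e}^2$. \qed

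\vspace{3mm}

\noindent{\bf Remark.} The exponent in (\ref{tail}) is best possible. Applying (\ref{void}) to points outside $K(\varepsilon)$ that tend to a minimizer of $g$ on ${\rm bd}\,K(\varepsilon)$, we get $\rP\{\delta(K,Z_K)>\varepsilon\}\ge{\rm e}^{-2\gamma\mu(\varepsilon)}$.

\section{Proofs of Theorems 2 and 3}

\noindent{\em Proof of Theorem $2$ and of the upper bound in Theorem $3$.} Each of the hypotheses is covered by a case of Lemma 2. So $\mu(\varepsilon)\ge c_1\varepsilon^\alpha$ for $0<\varepsilon\le1$, with the required $\alpha$. Define $\varepsilon_n$ by
$$ \varepsilon_n^\alpha=\frac{d+2}{2c_1}\,\frac{\log n}{n}. $$
For large $n$ we have $\varepsilon_n\le1$, and (\ref{tail}) gives $\rP\{\delta(K,Z_K^{(n)})>\varepsilon_n\}\le C_0n^{-2}$. The Borel--Cantelli lemma completes the proof. \qed

\vspace{3mm}

\noindent{\em Proof of the lower bound in Theorem $3$.} Let a ball of radius $r$ slide freely inside $K$, let $\varphi$ be arbitrary, and let $\varepsilon>0$. Put $s:=\sqrt{2\varepsilon/r}$ and choose a maximal family of pairwise disjoint caps $U_i={\rm Cap}(v_i,s)$, $i=1,\dots,m$. By maximality, the caps ${\rm Cap}(v_i,2s)$ cover the sphere, so that
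\begin{equation}\label{count}
m\ge c_5\,\varepsilon^{-(d-1)/2}.
\end{equation}
Choose points $y_i=x_i+\varepsilon v_i$ as in (\ref{rep}). By (\ref{inner}), we have $f_{y_i}^+\le\varepsilon\I_{U_i}$. Hence $g(y_i)\le\varepsilon\varphi(U_i)$, and every hyperplane $H(u,t)\in\cA_{y_i}$, where $t>0$, has $u\in U_i$. The sets $\cA_{y_i}$ are therefore pairwise disjoint, and the events $\{y_i\notin Z_K^{(n)}\}$ are independent. All of them occur if $\delta(K,Z_K^{(n)})<\varepsilon$. By (\ref{void}),
\begin{align*}
\rP\{\delta(K,Z_K^{(n)})<\varepsilon\}&\le\prod_{i=1}^m\left(1-{\rm e}^{-2n\varepsilon\varphi(U_i)}\right)\\
&\le\exp\Big(-\sum_{i=1}^m{\rm e}^{-2n\varepsilon\varphi(U_i)}\Big)\le\exp\left(-m\,{\rm e}^{-2n\varepsilon/m}\right),
\end{align*}
where the last step uses Jensen's inequality and $\sum_i\varphi(U_i)\le1$.

Now take $\varepsilon=\varepsilon_n$, where
$$ \varepsilon_n^{(d+1)/2}=\frac{c_5}{8}\,\frac{\log n}{n}. $$
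By (\ref{count}), we have $2n\varepsilon_n/m\le\frac14\log n$. Since $(d-1)/(d+1)\ge1/3$, it also follows from (\ref{count}) that $m\ge n^{3/10}$ for large $n$. For these $n$,
$$ \rP\{\delta(K,Z_K^{(n)})<\varepsilon_n\}\le\exp\left(-n^{1/20}\right). $$
This bound is summable. By the Borel--Cantelli lemma, almost surely $\delta(K,Z_K^{(n)})\ge\varepsilon_n$ for all sufficiently large $n$. \qed

\begin{thebibliography}{99}

\bibitem{Bar89} I. B\'ar\'any, Intrinsic volumes and $f$-vectors of random polytopes. {\em Math. Ann.} {\bf 285} (1989), 671--699.

\bibitem{BHRS17} I. B\'ar\'any, D. Hug, M. Reitzner and R. Schneider, Random points in halfspheres. {\em Random Structures Algorithms} {\bf 50} (2017); arXiv:1505.04672.

\bibitem{Bru19} V.-E. Brunel, Uniform behaviors of random polytopes under the Hausdorff metric. {\em Bernoulli} {\bf 25} (2019); arXiv:1503.01504.

\bibitem{DW96} L. D\"umbgen and G. Walther, Rates of convergence for random approximations of convex sets. {\em Adv. Appl. Prob.} {\bf 28} (1996), 384--393.

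\bibitem{HS14} D. Hug and R. Schneider, Approximation properties of random polytopes associated with Poisson hyperplane processes. {\em Adv. Appl. Prob.} {\bf 46} (2014); arXiv:1309.3989.

\bibitem{HS20} D. Hug and R. Schneider, Poisson hyperplane processes and approximation of convex bodies. {\em Mathematika} {\bf 66} (2020); arXiv:1908.09498.

\bibitem{HS24} D. Hug and R. Schneider, {\em Poisson Hyperplane Tessellations.} Springer, Cham, 2024.

\bibitem{Rob44} H. E. Robbins, On the measure of a random set. {\em Ann. Math. Statist.} {\bf 15} (1944), 70--74.

\bibitem{Sch14} R. Schneider, {\em Convex Bodies: The Brunn--Minkowski Theory.} 2nd edn., Cambridge University Press, Cambridge, 2014.

\bibitem{Sch19} R. Schneider, Interaction of Poisson hyperplane processes and convex bodies. {\em J. Appl. Prob.} {\bf 56} (2019); arXiv:1812.08443.

\bibitem{SW08} R. Schneider and W. Weil, {\em Stochastic and Integral Geometry.} Springer, Berlin, 2008.

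\bibitem{Wer94} E. Werner, Illumination bodies and affine surface area. {\em Studia Math.} {\bf 110} (1994), 257--269.

\end{thebibliography}

\end{document}
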